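# Invariant G₂-structures on Sp(2)/Sp(1) by quaternion multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubeau, Moreno, Sá Earp and Saavedra parametrised the Sp(2)-invariant G₂-structures on $S^7$ by $\mathbb R^+\times \mathrm{GL}^+(3,\mathbb R)$. For a one-parameter family of metrics they determined the torsion classes, the harmonic structures and their stability. We give short proofs of all six numbered theorems of their paper. The parametrisation follows from one identity for the cross product. The other five theorems follow from a one-line quaternionic formula for the full torsion tensor.

## 1. Results

### Notation

Write $S^7=\mathrm{Sp}(2)/K$ with $K=\{\mathrm{diag}(\gamma_1,1)\}\cong \mathrm{Sp}(1)$. The tangent space at the base point is $\mathfrak p=V\oplus W$, where $V=\operatorname{Im}\mathbb H$ and $W=\mathbb H$. It sits in $\mathfrak{sp}(2)$ via
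$$(x,y)\mapsto\begin{pmatrix}0&y/\sqrt2\\-\bar y/\sqrt2&x\end{pmatrix}.$$
Throughout, $x,x'\in V$ and $y,y'\in W$. For $\gamma=\mathrm{diag}(\gamma_1,\gamma_2)\in\mathrm{Sp}(2)$,
$$\mathrm{Ad}_\gamma(x,y)=(\gamma_2x\bar\gamma_2,\ \gamma_1y\bar\gamma_2).\tag{1}$$
Thus $K$ fixes $V$ and acts on $W$ by left multiplication. We identify Sp(2)-invariant tensors on $S^7$ with $K$-invariant tensors on $\mathfrak p$. For a unit quaternion $h$, let $\Upsilon(h)\in \mathrm{SO}(3)$ be the rotation $x\mapsto hx\bar h$.

As in [LMSS], take the basis $e_1,e_2,e_3=i,j,k$ of $V$ and $e_4,\dots,e_7=i,j,k,1$ of $W$. Fix the orientation $e^{1\cdots7}$, and put
$$\omega_1=e^{47}+e^{56},\qquad\omega_2=e^{46}-e^{57},\qquad\omega_3=e^{45}+e^{67},$$
$$\Phi(a,D)=a^3e^{123}+\sum_{m,n=1}^3(D^{-1})_{mn}\,e^n\wedge\omega_m .$$
Let Aut be the group of diffeomorphisms of $S^7$ induced by automorphisms of Sp(2) that preserve $K$.

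### The main theorem

**Theorem A** ([LMSS, Theorem 1]).

1. $\Phi$ is a diffeomorphism from $\mathbb R^+\times \mathrm{GL}^+(3,\mathbb R)$ onto the space of positively oriented invariant G₂-structures.
2. Every invariant metric is induced by some $\Phi(a,D)$. The forms $\Phi(a,D)$ and $\Phi(a',D')$ induce the same metric if and only if $a'=a$ and $D'\in D\cdot\mathrm{SO}(3)$. So the space of invariant metrics is $\mathbb R^+\times(\mathrm{GL}^+(3,\mathbb R)/\mathrm{SO}(3))$.
3. The quotient of this space by Aut is the four-dimensional space $\mathbb R^+\times(\mathrm{SO}(3)\backslash \mathrm{GL}^+(3,\mathbb R)/\mathrm{SO}(3))$.

### Torsion, harmonicity and stability

For a G₂-structure $\varphi$, put $\psi=*\varphi$. The *torsion* is the endomorphism $T$ defined by $\nabla_u\varphi=Tu\lrcorner\psi$. The *energy* $E=\frac12\int|T|^2$ is considered on structures with a fixed metric and orientation. Its critical points are called *harmonic*, and are those with $\operatorname{div}T=0$. The *isometric flow* is $\dot\varphi=\operatorname{div}T\lrcorner\psi$.

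For $r>0$ and a unit quaternion $h=h_0+h_1i+h_2j+h_3k$, set
$$\varphi_{r,h}=\Phi(r,\Upsilon(\bar h)),\qquad g_r=r^2|x|^2+r^{-1}|y|^2,\qquad \kappa=\frac{(r^3+2)(r^3-1)}{r^2}.$$
Let $\mathcal B_r=\{\varphi_{r,h}:|h|=1\}$. Its *pole* is $\{h=\pm j\}$ and its *equator* is $\{h_2=0\}\cong\mathbb{RP}^2$. The *reduced* index and nullity are those of $E|_{\mathcal B_r}$.

**Theorem B** ([LMSS, Theorems 2–6]). The set $\mathcal B_r\cong\mathbb{RP}^3$ consists of all positively oriented invariant structures with metric $g_r$. The metrics $g_r$ are pairwise non-isometric. Moreover:

1. The coclosed structures in $\mathcal B_r$ are the pole and the equator. None is purely coclosed, that is, none also satisfies $d\varphi\wedge\varphi=0$.
2. The nearly parallel structures are the equator for $r^3=2$ (round metric) and the pole for $r^3=2/5$ (squashed metric).
3. We have $d\psi=\vartheta\wedge\psi$ for some 1-form $\vartheta$ if and only if $r=1$ or the structure is coclosed.
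4. The critical points of $E|_{\mathcal B_r}$ are exactly the harmonic structures in $\mathcal B_r$. For $r\ne1$ they are the pole and the equator. For $r=1$, $E|_{\mathcal B_r}$ is constant and all its points are harmonic.
5. The pairs (reduced index, reduced nullity) are:

   | | pole | equator |
   |---|---|---|
   | $r<1$ | $(0,0)$, minimum | $(1,2)$ |
   | $r>1$ | $(3,0)$ | $(0,2)$, minima |

   So for the full energy $E$, the equator has index at least 1 if $r<1$, and the pole has index at least 3 if $r>1$.
6. The isometric flow from $\varphi_{r,h}$ exists for all $t\in\mathbb R$. It multiplies $h_2$ by $e^{-2\kappa t}$ and renormalises $h$. As $t$ runs from $-\infty$ to $+\infty$, a nonconstant solution goes from the equator to the pole if $r<1$, and from the pole to the equator if $r>1$.

The equation in part 3 is the condition used for "locally conformal coclosed" in [LMSS]. It does not require $d\vartheta=0$. Requiring this would leave only the coclosed structures, since a closed invariant 1-form on $S^7$ vanishes.

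### Previous work and what is new

Ziller [Z] described the invariant metrics. Reidegeld [R] found the dimensions 10 and 7 of the spaces in Theorem A; see also [LM]. The nearly parallel structures are classical [FKMS]. Coclosed structures of 3-Sasakian type and invariant spinors on spheres are studied in [AF, AD, AHL].

The only proof of the full statements that I know is that of [LMSS]. The theorems are theirs, and the contribution here is the proof.

* **Theorem A.** The original proof lists all invariant 3-forms and computes the $7\times7$ matrix $(e_m\lrcorner\varphi)\wedge(e_n\lrcorner\varphi)\wedge\varphi$, which is cubic in ten unknowns. It then extracts the metric and solves the equations for two metrics to agree. We need none of these steps, because the matrix parameter is simply the map $x\mapsto x\times1$.
* **Theorem B.** The original proof computes $d\varphi$, $d\psi$ and four torsion forms, one of them with Maple. It then computes their norms, the divergence, the Hessians and the flow. We compute $T$ directly in a few lines (Proposition 3) and read everything off from it.

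Three ideas are borrowed. Proposition 1 adapts the Cayley–Dickson argument from the proof of Hurwitz's theorem [HL]. Obtaining torsion from the Nomizu map is a standard method; see for example [N]. Lemma 4 uses the idea of Palais's symmetric criticality [P], as does [LMSS]. No result of [LMSS] is used.

## 2. Proof of Theorem A

We recall the basic linear algebra [HL, B]. A G₂-form $\varphi$ determines a metric $g$, an orientation, and a cross product with $g(u\times v,w)=\varphi(u,v,w)$. These depend smoothly on $\varphi$ and are natural under linear isomorphisms. The cross product satisfies
$$u\times(u\times w)=g(u,w)u-g(u,u)w.\tag{2}$$
Polarising (2) shows that $u\times(v\times w)$ is alternating on pairwise orthogonal vectors.

Our model is the imaginary octonions $V\oplus W$, with metric $|x|^2+|y|^2$ and cross product
$$x\times x'=\operatorname{Im}(xx')\in V,\qquad x\times y=yx\in W,\qquad y\times y'=\operatorname{Im}(\bar yy')\in V.\tag{3}$$
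Its 3-form is the positively oriented, $K$-invariant form
$$\varphi_*=e^{123}+\sum_{n=1}^3e^n\wedge\sigma_n,\qquad\sigma_n(y,y')=\langle ye_n,y'\rangle .$$
The multiplication table of $i,j,k$ gives $(\sigma_1,\sigma_2,\sigma_3)=(-\omega_1,\omega_2,-\omega_3)$.

For $A\in \mathrm{GL}(V)$ and $b>0$, let $\varphi[A,b]=F^*\varphi_*$, where $F(x,y)=(Ax,by)$.

**Proposition 1.** *The map $(A,b)\mapsto\varphi[A,b]$ is a diffeomorphism from $\mathrm{GL}(V)\times\mathbb R^+$ onto the space of invariant G₂-forms. The form $\varphi[A,b]$ is positively oriented if and only if $\det A>0$. Its metric is*
$$|Ax|^2+b^2|y|^2,\tag{4}$$
*and every invariant metric has this form with $\det A>0$.*

*Proof.* Let $g$ be an invariant metric. The element $-1\in K$ fixes $V$ and negates $W$, so $V\perp W$. Since $K$ is transitive on the unit sphere of $W$, we have $g|_W=b^2|y|^2$ for some $b>0$. This proves the last assertion.

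The map $F$ commutes with $K$. So $\varphi[A,b]$ is an invariant G₂-form, with metric (4) and the stated orientation. Its cross product satisfies $x\times y=y\,(Ax)$. Hence $A$ and $b$ are recovered smoothly from the form, and only surjectivity remains.

Let $\varphi$ be any invariant G₂-form, with metric $g$ and $g|_W=b^2|y|^2$. Invariance under $-1\in K$ gives $V\times V\subset V$, $V\times W\subset W$ and $\varphi|_W=0$. The map $y\mapsto x\times y$ commutes with left multiplications, so
$$x\times y=y\,(Ax),\qquad\text{where } Ax:=x\times1\in\mathbb H .$$
Now (2) says that $(Ax)^2=-g(x,x)$. Therefore $A$ is an isometry from $(V,g)$ onto $\operatorname{Im}\mathbb H$.

For $g$-orthogonal $x,x'$, the alternating property gives $1\times(x\times x')=x\times(x'\times1)$. This reads
$$A(x\times x')=-(Ax')(Ax)=\operatorname{Im}\big((Ax)(Ax')\big).$$
The two outer expressions are bilinear and skew, so they agree for all $x,x'$.

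Thus $F(x,y)=(Ax,by)$ is an isometry onto the model that preserves the products $x\times x'$ and $x\times y$. So $\varphi$ and $F^*\varphi_*$ agree whenever one argument lies in $V$. Both restrict to zero on $W$, so they are equal. ∎

**Proof of Theorem A.** (1) Put $J=\mathrm{diag}(-1,1,-1)=\Upsilon(j)$. Pulling back $\varphi_*$ term by term gives
$$\varphi[A,b]=\Phi(a,D),\qquad\text{where } a^3=\det A,\quad D^{-1}=b^2JA.\tag{5}$$
This change of parameters has the smooth inverse $b=(a^3\det D)^{-1/6}$, $A=b^{-2}JD^{-1}$. So part 1 follows from Proposition 1.

(2) By (4), two pairs $(A,b)$ and $(A',b')$ with positive determinants give the same metric if and only if $b'=b$ and $A'\in \mathrm{SO}(3)A$. By (5), this means $a'=a$ and $D'\in D\cdot\mathrm{SO}(3)$.

(3) Every automorphism of Sp(2) is inner, since its Dynkin diagram has no symmetry. An element $\gamma$ normalising $K$ preserves the fixed line $0\oplus\mathbb H\subset\mathbb H^2$ of $K$, so $\gamma=\mathrm{diag}(\gamma_1,\gamma_2)$. Conversely, every such $\gamma$ normalises $K$.

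By (1), conjugation by $\gamma$ acts on the metric (4) by $A\mapsto A\Upsilon(\gamma_2)^{-1}$, that is, by $D\mapsto\Upsilon(\gamma_2)D$. This gives the double quotient. By the singular value decomposition, its points are described by $a>0$ and the singular values $d_1\ge d_2\ge d_3>0$ of $D$. ∎

The diffeomorphisms commuting with Sp(2) are the right translations by the same elements $\gamma$. They differ from the conjugations by left translations, so they give the same quotient.

## 3. The torsion

We use three general facts. The first two hold for either orientation convention, since changing it reverses both $\psi$ and $T$.

**(F1) Torsion classes** [K, Theorem 2.27].

* $d\psi=0$ if and only if $T=T^\top$.
* $d\psi=\vartheta\wedge\psi$ for some $\vartheta$ if and only if $T-T^\top=w\times(\cdot)$ for some $w$.
* $d\varphi\wedge\varphi=0$ if and only if $\operatorname{tr}T=0$.
* $\varphi$ is nearly parallel if and only if $T$ is a nonzero constant multiple of the identity.

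**(F2) First variation** [G], [DGK, §2.2]. On a compact manifold, if $\dot\varphi=X\lrcorner\psi$, then $\dot E=-\int g(\operatorname{div}T,X)$. Also, the isometric flow is uniquely determined by its initial value [DGK, Theorem 2.12].

**(F3) The Nomizu map** [KN, Chapter X]. For an invariant metric there is a unique linear map $\Lambda:\mathfrak p\to\mathfrak{so}(\mathfrak p,g)$ with $\Lambda_uv-\Lambda_vu=[u,v]_{\mathfrak p}$. Invariant forms satisfy $\nabla_u\varphi=\Lambda_u\cdot\varphi$, where $S\cdot\varphi=-\frac{d}{dt}\big|_{t=0}(e^{tS})^*\varphi$.

The next lemma is also standard. We prove it to fix the constant.

**Lemma 2.** *If $S$ is skew and $(f_n)$ is an orthonormal basis, then*
$$S\cdot\varphi=\Big(\tfrac12\sum_nSf_n\times f_n\Big)\lrcorner\psi.$$
*Hence an invariant structure has $Tu=\frac12\sum_n\Lambda_uf_n\times f_n$.*

*Proof.* The sum is independent of the basis, both sides are linear in $S$, and G₂ is transitive on orthonormal pairs [B]. So we may assume that $\varphi=\varphi_*$, $Se_2=e_3$, $Se_3=-e_2$, and $S$ kills the other $e_n$. The vector in parentheses is then $-e_1$. Since
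$$\psi=e^{4567}+e^{23}\wedge\sigma_1+e^{31}\wedge\sigma_2+e^{12}\wedge\sigma_3,$$
both sides equal $e^3\wedge\sigma_2-e^2\wedge\sigma_3$. ∎

We also note that, for an orthonormal basis $f_1,f_2,f_3$ of $V$, identity (2) gives
$$\sum_{n=1}^3(x\times f_n)\times f_n=-2x.\tag{6}$$

Now put $s=r^3$ and $q=-jh$. Write $q=q_0+p$ with $p$ imaginary, so that $q_0=h_2$. The pole is $p=0$ and the equator is $q_0=0$. By (5),
$$\varphi_{r,h}=\varphi[r\Upsilon(q),r^{-1/2}].$$
So its metric is $g_r$, and by (3) its cross product is
$$x\times x'=r\operatorname{Im}(xx'),\qquad x\times y=r\,yqx\bar q,\qquad y\times y'=r^{-2}\,\bar q\operatorname{Im}(\bar yy')\,q.\tag{7}$$

**Proposition 3.** *The torsion of $\varphi_{r,h}$ is given by*
$$\boxed{\ r\,T(x,y)=\Big((2-s)\,\bar qxq-x,\ \ \tfrac s2\,y\,(1+2\bar q^{\,2})\Big).\ }\tag{8}$$

*Proof.* Multiplying $2\times2$ matrices gives
$$[x,x']=2\operatorname{Im}(xx'),\qquad[x,y]=-yx,\qquad[y,y']_{\mathfrak p}=-\operatorname{Im}(\bar yy').$$
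The Nomizu map of $g_r$ is therefore
$$\Lambda_xx'=\operatorname{Im}(xx'),\quad\Lambda_xy=(\tfrac s2-1)\,yx,\quad\Lambda_yx=\tfrac s2\,yx,\quad\Lambda_yy'=-\tfrac12\operatorname{Im}(\bar yy').$$
Indeed, these formulas reproduce the brackets. They are $g_r$-skew because $x$ is imaginary and $\langle yx,y'\rangle=\langle x,\bar yy'\rangle$.

Apply Lemma 2 with the orthonormal basis consisting of $c/r\in V$ for $c=i,j,k$ and $\sqrt r\,z\in W$ for $z=1,i,j,k$.

*Computing $Tx$.* Since $\Lambda_xx'=r^{-1}x\times x'$, the basis of $V$ contributes $-x/r$, by (6). Since $(zx)\times z=-r^{-2}\bar qxq$, the basis of $W$ contributes
$$\tfrac12\cdot4\cdot r(\tfrac s2-1)(-r^{-2}\bar qxq)=\frac{2-s}{r}\,\bar qxq .$$

*Computing $Ty$.* The map $\Lambda_y$ exchanges $V$ and $W$, and $g_r(\Lambda_yf_n,f_m)\,f_m\times f_n$ is symmetric in $m,n$. So $V$ and $W$ contribute equally, and
$$Ty=\frac{s}{2r^2}\sum_c(yc)\times c=-\frac s{2r}\,y\Big(\sum_ccqc\Big)\bar q .$$
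Finally, $iqi+jqj+kqk=-3q_0+p=-(q+2\bar q)$. ∎

## 4. Proof of Theorem B

The description of $\mathcal B_r$ follows from Theorem A(1),(2). The volume form of $g_r$ is $r\,e^{1\cdots7}$, so different values of $r$ give different total volumes.

### Parts 1–3

From (8) and (7),
$$r(T-T^\top)(x,y)=-4q_0\big((2-s)\operatorname{Im}(px),\ s\,yp\big),\qquad p\times(x,y)=r\big(\operatorname{Im}(px),\ yp\big),\tag{9}$$
where $p$ is regarded as a vector in $V$. We now apply (F1).

By (9), $T$ is symmetric if and only if $q_0p=0$, that is, at the pole or on the equator. There $q^2=\pm1$, and (8) gives the eigenvalues of $rT$:

| | on $V$ | on $W$ (four times) | trace |
|---|---|---|---|
| pole | $1-s,\ 1-s,\ 1-s$ | $3s/2$ | $3s+3$ |
| equator | $1-s,\ s-3,\ s-3$ | $-s/2$ | $-s-5$ |

The traces never vanish, which proves part 1.

All eigenvalues coincide exactly when $s=2/5$ at the pole, or $s=2$ on the equator. The unit sphere in $\mathbb H^2$ has metric $|x|^2+\frac12|y|^2$, and $g_r$ is proportional to $\frac s2|x|^2+\frac12|y|^2$. So $s=2$ is round. For $s=2/5$ the metric on the Hopf fibres is scaled by $1/5$, which is the squashed metric. This proves part 2.

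Suppose that $q_0p\neq0$ and $T-T^\top=w\times(\cdot)$. Then $w\in\ker(T-T^\top)\subset V$. Comparing the two sides on $W$ gives $w=-4q_0s\,p/r^2$. Comparing them on $V$ then gives $2-s=s$, so $r=1$. Conversely, if $r=1$, then (9) shows that $w=-4q_0p$ works. This proves part 3.

### Parts 4–6

The rotation $x\mapsto\bar qxq$ has trace $4q_0^2-1$, and $|1+2\bar q^{\,2}|^2=|q+2\bar q|^2=1+8q_0^2$. So (8) gives
$$r^2|T|^2=3(2-s)^2-2(2-s)(4q_0^2-1)+3+s^2(1+8q_0^2).$$
That is,
$$|T|^2=\lambda_0+8\kappa\,q_0^2,\qquad\lambda_0=\frac{4s^2-14s+19}{r^2}.\tag{10}$$
This is a quadratic form on the unit sphere of $\mathbb H$, so what remains is linear algebra.

**Lemma 4.** *Fix $A$ and $b$, and put $\varphi_q=\varphi[\Upsilon(q)A,b]$ for $|q|=1$. Suppose that $|T|^2=\langle Qq,q\rangle$ for a real symmetric operator $Q$ on $\mathbb H$. Then:*

*(a) $\varphi_q$ is harmonic $\iff$ $\varphi_q$ is critical within this family $\iff$ $q$ is an eigenvector of $Q$.*

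*(b) If $Qq=\lambda q$, the Hessian of $E$ on this family is a positive multiple of $Q-\lambda$ on $q^\perp$.*

*(c) The isometric flow from $\varphi_q$ is $\varphi_{q(t)}$, where $q(t)=e^{-tQ/4}q\,/\,|e^{-tQ/4}q|$.*

*Proof.* Take a tangent vector $\dot q=q\xi$ with $\xi\in\operatorname{Im}\mathbb H$, and put $X=2A^{-1}\xi\in V$. Then $\varphi_{q\exp(t\xi)}=(e^{tS})^*\varphi_q$, where
$$S|_W=0,\qquad Sx=2A^{-1}\operatorname{Im}(\xi\,Ax)=X\times x .$$
By Lemma 2 and (6), $\dot\varphi=-S\cdot\varphi_q=X\lrcorner\psi$. By (4), the isomorphism $\dot q\mapsto X$ from $q^\perp$ to $V$ doubles lengths.

The vector field $\operatorname{div}T$ is invariant, so it lies in $V$ and corresponds to some $\eta\in q^\perp$. Dividing (F2) by the total volume gives
$$\langle Qq,\dot q\rangle=-g(\operatorname{div}T,X)=-4\langle\eta,\dot q\rangle\qquad\text{for all }\dot q\perp q .$$
Hence $\eta=-\frac14\big(Qq-\langle Qq,q\rangle q\big)$, which proves (a). The flow equation is $\dot q=\eta$, and the curve in (c) solves it.

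For (b), let $v\perp q$ be a unit vector. Along $q\cos t+v\sin t$ we have $|T|^2=\lambda+\sin^2t\,\langle(Q-\lambda)v,v\rangle$. ∎

Apply the lemma with $A=r\,\mathrm{Id}$ and $b=r^{-1/2}$. By (10), $Q$ equals $\lambda_0+8\kappa$ on $\mathbb R$ (the pole) and $\lambda_0$ on $\operatorname{Im}\mathbb H$ (the equator). Also, $\kappa$ has the sign of $r-1$. Part 4 is now (a).

By (b), the Hessian has eigenvalues positively proportional to $(-\kappa,-\kappa,-\kappa)$ at the pole and to $(\kappa,0,0)$ on the equator. The minima can be read from (10). Restricting a Hessian to a subspace cannot increase its index, so the full index is at least the reduced one. This proves part 5.

By (c), $q(t)$ is the normalisation of $e^{-2\kappa t}q_0+p$. If $q_0p\ne0$, it tends to $p/|p|$ as $\kappa t\to+\infty$ and to $\pm1$ as $\kappa t\to-\infty$. This proves part 6 and completes the proof of Theorem B. ∎

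## 5. Complement: arbitrary invariant metrics

This section is not needed for Theorems A and B. It shows that the same argument also replaces the Maple computation behind the classification of harmonic structures in [LMSS, §4].

Up to scale and Aut, every invariant metric has $A=\mathrm{diag}(\ell_1,\ell_2,\ell_3)$ with $\ell_n>0$, and $b=1$. Use $Ax$ as the coordinate on $V$, and write $c_1,c_2,c_3=i,j,k$. The metric is then the standard one, and the cross product of $\varphi_q$ is (7) with $r=1$. The brackets become
$$[c_1,c_2]=\frac{2\ell_3}{\ell_1\ell_2}c_3\ \text{ (and cyclically)},\qquad[c_n,y]=-\frac{yc_n}{\ell_n},\qquad[y,y']_{\mathfrak p}=-\sum_n\ell_n\langle yc_n,y'\rangle c_n .$$
Put
$$\mu_n=\frac{\ell_1^2+\ell_2^2+\ell_3^2-2\ell_n^2}{\ell_1\ell_2\ell_3},\qquad \nu_n=\frac2{\ell_n}-\ell_n.$$
The conditions in (F3) are satisfied by
$$\Lambda_{c_n}x=\mu_n\operatorname{Im}(c_nx),\quad\Lambda_{c_n}y=-\tfrac12\nu_n\,yc_n,\quad\Lambda_yc_n=\tfrac12\ell_n\,yc_n,\quad\Lambda_yy'=\tfrac12[y,y']_{\mathfrak p}.$$
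The two sums in the proof of Proposition 3 now give
$$Tc_n=\nu_n\,\bar qc_nq-\mu_nc_n,\qquad Ty=-\tfrac12\,y\Big(\sum_n\ell_n\,c_nqc_n\Big)\bar q .$$
Let $I_nq=c_nqc_n^{-1}$. Then
$$|T|^2=\sum_n|(\nu_nI_n-\mu_n)q|^2+\Big|\sum_n\ell_nI_nq\Big|^2 .$$

Each $I_n$ is diagonal in the basis $1,i,j,k$. Hence $|T|^2=\langle Qq,q\rangle$ with $Q$ diagonal. Its four entries are
$$\sum_n(\varepsilon_n\nu_n-\mu_n)^2+\Big(\sum_n\varepsilon_n\ell_n\Big)^2,\qquad\varepsilon=(+,+,+),\ (+,-,-),\ (-,+,-),\ (-,-,+).$$
For every invariant metric, Lemma 4 therefore gives all invariant harmonic structures, their reduced indices and nullities, and the isometric flow in closed form.
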